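\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title{On the Laplacian eigenvalues of graphs\\ with a given crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Planar graphs have small Laplacian eigenvalues. We determine how much larger they can become when edges are allowed to cross. If $G$ has $n$ vertices, maximum degree $\Delta$ and Laplacian eigenvalues $\lambda_1\le\dots\le\lambda_n$, we show that its crossing number on the orientable surface of genus $g$ is at least
$$\sum_{k=2}^n\left(\frac{n\lambda_k}{C(g+k)}-\Delta\right)_+^2,$$
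where $C$ is an absolute constant. Up to constant factors, this inequality contains both the theorem of Spielman and Teng and the Crossing Lemma for regular graphs, and it is optimal for every genus and every prescribed sequence of eigenvalues. We also study the maximum Fiedler value of graphs with at most $X$ crossings in the plane and no bound on the degree. For $X=yn$ with $y$ fixed it is $2+\Theta(n^{-\alpha})$, where $\alpha$ runs through $2,\frac43,\frac87,\frac{16}{15},\dots$ as $y$ passes the integers. For $3n\log\log n\le X\le n^2$ it is $2+\Theta(X/n^2)$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree $\Delta$. The \emph{energy} of a map $f\colon V\to\R^q$ is
$$\En_G(f)=\sum_{uv\in E}\|f(u)-f(v)\|^2 .$$
For $q=1$ this is the quadratic form of the \emph{Laplacian matrix} $L(G)$, whose eigenvalues we denote by $0=\lambda_1\le\lambda_2\le\dots\le\lambda_n$. The number $\lambda_2$ is the \emph{Fiedler value} of $G$~\cite{fiedler}. Upper bounds on these eigenvalues guarantee that spectral partitioning finds small cuts.

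Spielman and Teng~\cite{ST07} proved that $\lambda_2\le 8\Delta/n$ for planar graphs, and Kelner, Lee, Price and Teng~\cite{KLPT} that $\lambda_k=O(\Delta k/n)$. For genus $g$, a series of papers including~\cite{kelner,BLR,amini} led to the optimal bound $\lambda_k=O(\Delta(g+k)/n)$ of Kolbe and Spalding-Jamieson~\cite{KSJ}. Barri\`ere, Huemer, Mitsche and Orden~\cite{BHMO} dropped the condition on the degree. They showed that the largest Fiedler value of a planar graph lies between $2+\Theta(1/n^2)$ and $2+O(1/n)$.

All these results concern graphs drawn without crossings. Let $\crn_g(G)$ be the least number of crossings in a drawing of $G$ on the orientable surface of genus $g$, and let $\crn(G)=\crn_0(G)$. Two bounds in terms of $\crn(G)$ follow from earlier work. The bisection method~\cite{leighton,PSS} gives $n\lambda_2=O\big((\crn(G)+\sum_v\deg(v)^2)^{1/2}\big)$. Deleting one edge at each crossing and using interlacing gives $n\lambda_k=O(\Delta(k+\crn(G)))$. For a cubic graph with $\sqrt n$ crossings both yield $\lambda_2=O(n^{-1/2})$, whereas we will obtain $O(n^{-3/4})$.

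Our main goal is to find, up to constant factors, the relation between the crossing number and the whole spectrum. We write $x_+=\max\{x,0\}$. Graphs are simple unless we say otherwise, and logarithms are to base $2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $g\ge0$, every graph $G$ with $n$ vertices and maximum degree $\Delta$, parallel edges allowed, satisfies
$$\sum_{k=2}^n\left(\frac{n\lambda_k}{C(g+k)}-\Delta\right)_+^2\le\crn_g(G).$$
\end{theorem}

The crossing number puts no other upper bound on the eigenvalues, in the following sense.

\begin{theorem}\label{thm:converse}
There are absolute constants $c,C'>0$ such that, for all $g\ge0$, $n\ge2$ and $0\le\mu_2\le\dots\le\mu_n\le1$, some graph $G$ with $n$ vertices and maximum degree at most $11$ satisfies
$$\lambda_k\ge c\mu_k\quad(2\le k\le n)\qquad\text{and}\qquad \crn_g(G)\le C'\sum_{k=2}^n\left(\frac{n\mu_k}{g+k}-1\right)_+^2 .$$
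\end{theorem}

Replacing each edge by a bundle of parallel edges shows that the dependence on $\Delta$ in Theorem~\ref{thm:main} is also correct.

When $\crn_g(G)=0$, Theorem~\ref{thm:main} is the bound $\lambda_k=O(\Delta(g+k)/n)$ quoted above. At the other extreme, let $G$ be $d$-regular. The squares of its adjacency eigenvalues add up to $nd$, so $\lambda_k\ge d/2$ for $k>4n/d$. If $d$ exceeds a large constant, the terms with $4n/d<k\le 8n/d$ give $\crn(G)=\Omega(nd^3)$, which is the Crossing Lemma~\cite{ACNS,leighton} for $G$. The sum also collects crossings from different scales. For instance, a graph of bounded degree with $\lambda_k=\Omega(\sqrt{k/n})$ for all $k\ge2$ has $\Omega(n\log n)$ crossings, although by Theorem~\ref{thm:converse} no single one of these conditions forces more than $O(n)$.

We then return to the question of~\cite{BHMO}, with crossings allowed. For a class of graphs, $\lambda_{2\max}$ denotes the largest Fiedler value of its members with $n$ vertices.

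\begin{theorem}\label{thm:table}
For large $n$, the value of $\lambda_{2\max}$ is as shown in Table~\ref{tab:results}. The implied constants depend on $y$ in the first row and are absolute in the others.
\end{theorem}

\begin{table}[ht]
\renewcommand*\arraystretch{2}
\begin{center}
\begin{tabular}{|l|c|}
\hline
$\crn\le yn$, \ $y\ge0$ fixed, \ $p=\lfloor y\rfloor+1$ & $2+\Theta\left(n^{-2^p/(2^p-1)}\right)$\\ \hline
$\crn\le X$, \ $3n\log\log n\le X\le n^2$ & $2+\Theta\left(X/n^2\right)$\\ \hline
$\crn\le X$, \ $n^2\le X\le n^4$ & $\Theta\big(\sqrt X/n\big)$\\ \hline
$\crn_g\le X$ and $\Delta\le 11$ & $\Theta\Big(\min\Big\{1,\frac{g+1+\sqrt{(g+1)X}}{n}\Big\}\Big)$\\ \hline
\end{tabular}
\end{center}
\caption{The value of $\lambda_{2\max}$ in terms of the number of crossings allowed.}
\label{tab:results}
\end{table}

Thus the order $1/n^2$ of the planar example in~\cite{BHMO} cannot be improved even with $0.99n$ crossings, while $n$ crossings raise it to $n^{-4/3}$.

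Our upper bounds in the plane use the following version of the Courant--Fischer principle. It replaces the usual condition that the vectors add up to zero by a condition on supports.

\begin{lemma}[Embedding Lemma]\label{lem:embedding}
Let $f\colon V\to\R^q$ satisfy $\|f(v)\|\le1$ for all $v$, and suppose that each coordinate of $f$ is non-zero on at most $s$ vertices. Then, for every $k$,
$$\En_G(f)\ge\lambda_k\Big(\sum_{v\in V}\|f(v)\|^2-(k-1)s\Big).$$
\end{lemma}

\begin{proof}
Let $K$ be the Gram matrix of the vectors $f(v)$. By the Cauchy--Schwarz inequality, $x^TKx=\sum_i\big(\sum_v x_vf_i(v)\big)^2\le s\|x\|^2$ for all $x\in\R^V$. Let $\phi_1,\dots,\phi_n$ be orthonormal eigenvectors of $L(G)$ and let $\kappa_j=\phi_j^TK\phi_j\in[0,s]$. Then $\En_G(f)=\sum_j\lambda_j\kappa_j\ge\lambda_k\sum_{j\ge k}\kappa_j$, and $\sum_j\kappa_j=\sum_v\|f(v)\|^2$.
\end{proof}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In the plane the proof needs only Koebe's theorem~\cite{koebe}. On other surfaces it starts from a result of~\cite{KSJ}. Section~\ref{sec:upper} contains the upper bounds of Table~\ref{tab:results}, with these ingredients:
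\begin{itemize}
\item For bounded degree, and for very many crossings, we use Section~\ref{sec:main} and the explicit bound $\lambda_2\le(8\Delta+16\sqrt{\crn(G)})/n$.
\item For fewer crossings we place the vertices of high degree at the origin, an idea from~\cite{BHMO}, and deduce that almost every vertex is adjacent to two of them. We then cut the graph along the resulting $4$-cycles, which play the role of the diamonds of~\cite{BHMO}.
\item For linearly many crossings we replace the cut by a slowly varying function, found by induction on the number of edges that pass over a typical vertex.
\end{itemize}
Section~\ref{sec:lower} gives the constructions for Theorem~\ref{thm:converse} and for the lower bounds of Table~\ref{tab:results}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In a \emph{drawing}, edges are simple arcs that contain no vertex in their interior. Their interiors meet in finitely many points, and at each of these exactly two edges cross. For a given drawing and a real number $t\ge0$, let $m_t$ be the number of edges that carry more than $t$ crossings. If the drawing has $X$ crossings, then
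\begin{equation}\label{eq:mt}
\int_0^\infty m_t\,dt=2X\qquad\text{and}\qquad t\,m_t\le 2X .
\end{equation}
Parallel edges are allowed throughout this section. The theorem will follow from the next estimate, used for all $t$ at once.

\begin{proposition}\label{prop:weak}
There is an absolute constant $C_1$ such that, for every drawing of $G$ on the orientable surface of genus $g$, every $t\ge0$ and $2\le k\le n$,
$$n\lambda_k\le C_1\big((\Delta+t)(g+k)+m_t\big).$$
\end{proposition}

\subsection{The plane}

The first lemma combines the greedy clustering of~\cite{quorum} with cut-off functions on annuli, as used in~\cite{GNY}.

\begin{lemma}\label{lem:geometric}
Let $\mathcal D$ be a finite family of closed discs in $\R^2$ with disjoint interiors, let $A$ be a set of $n$ points, and let $r\ge2$ be an integer. Then there is a map $F$ from $\R^2$ to unit vectors with non-negative coordinates such that:
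\begin{itemize}
\item[(i)] Each coordinate of $F$ is non-zero on at most $9(r-1)$ points of $A$.
\item[(ii)] If $\omega(D)$ is the diameter of $F(D)$, then $\sum_{D\in\mathcal D}\omega(D)^2\le 30n/r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A_1=A$. As long as $|A_i|\ge r$, let $B_i$ be a smallest closed disc containing at least $r$ points of $A_i$, and put $A_{i+1}=A_i\setminus B_i$. This gives $q\le n/r$ discs, with centres $c_i$ and radii $\rho_i>0$. Let $\theta_i(z)$ equal $\pi/2$ for $|z-c_i|\le\rho_i$, equal $0$ for $|z-c_i|\ge2\rho_i$, and be linear in $|z-c_i|$ in between. Define $F=(F_1,\dots,F_{q+1})$ by
$$F_i=\sin\theta_i\prod_{j<i}\cos\theta_j\quad(i\le q),\qquad F_{q+1}=\prod_{j\le q}\cos\theta_j .$$
These are spherical coordinates, so $\|F\|=1$.

A point of $A$ with $F_{q+1}\ne0$ belongs to $A_{q+1}$, which has at most $r-1$ points. For $i\le q$, a point of $A$ with $F_i\neq0$ belongs to $A_i$ and to a square of side $4\rho_i$. Divide this square into nine equal squares. Each lies in a disc of radius $\frac{2\sqrt2}{3}\rho_i<\rho_i$, and so contains at most $r-1$ points of $A_i$. This proves~(i).

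The partial derivatives of $F$ with respect to the $\theta_i$ are orthogonal and have length at most $1$. Hence $\|F(z)-F(z')\|^2\le\sum_i(\theta_i(z)-\theta_i(z'))^2$. Fix $i$, and let $\frac\pi2\delta_D$ be the oscillation of $\theta_i$ on $D$. The ray from $c_i$ through the centre of $D$ contains a segment of length $\delta_D\rho_i$ that lies in $D$ and in the annulus $\rho_i\le|z-c_i|\le2\rho_i$. The disc having this segment as a diameter also lies in both. Comparing areas gives $\sum_D\delta_D^2\le12$. Therefore $\sum_D\omega(D)^2\le 3\pi^2q\le30n/r$.
\end{proof}

\begin{lemma}\label{lem:plane}
For every drawing of $G$ in the plane, every $t\ge0$ and every integer $r\ge2$, there is a map $f$ from $V$ to unit vectors such that each coordinate is non-zero on at most $9(r-1)$ vertices and
$$\En_G(f)\le 90(\Delta+2t)\frac nr+2m_t .$$
\end{lemma}

\begin{proof}
Put a new vertex at each crossing. By Koebe's theorem~\cite{koebe}, the vertices $x$ of the resulting planar graph can be represented by discs $D_x$ with disjoint interiors, so that adjacent vertices have tangent discs. Apply Lemma~\ref{lem:geometric}, with $A$ the set of centres of the discs $D_v$, $v\in V$. Let $f(v)$ be the value of $F$ at the centre of $D_v$, and write $\omega_x=\omega(D_x)$.

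An edge $e=uv$ corresponds to a chain of tangent discs. Thus $\|f(u)-f(v)\|\le\omega_u+\omega_v+\sum_{x\in e}\omega_x$, where $x$ runs over the crossings on $e$. If there are at most $t$ of them, then
$$\|f(u)-f(v)\|^2\le3\Big(\omega_u^2+\omega_v^2+t\sum_{x\in e}\omega_x^2\Big).$$
Each crossing lies on two edges, so these edges contribute at most $3(\Delta+2t)\cdot30n/r$ in total. Each of the other $m_t$ edges contributes at most $2$, because the vectors have non-negative coordinates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak} for $g=0$]
If $n<18k$, the bound $\lambda_k\le2\Delta$ is enough. Otherwise take $r=\lfloor n/(18k)\rfloor+1$ in Lemma~\ref{lem:plane}. Then $9(r-1)(k-1)\le n/2$ and $n/r\le18k$, so the Embedding Lemma gives $n\lambda_k\le3240(\Delta+2t)k+4m_t$.
\end{proof}

\subsection{Other surfaces}

Here we start from the following bound on Steklov eigenvalues, stated in variational form.

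\begin{theorem}[Kolbe--Spalding-Jamieson~\cite{KSJ}]\label{thm:KSJ}
There is an absolute constant $C_0$ with the following property. Let $H$ be a simple connected graph of orientable genus at most $g$, let $B\subseteq V(H)$ and let $2\le k\le|B|$. Then there is a $k$-dimensional space of real functions on $V(H)$, determined by their values on $B$, in which
$$\En_H(f)\le \frac{C_0\Delta(H)(g+k)}{|B|}\sum_{v\in B}f(v)^2 .$$
\end{theorem}

These functions might concentrate on the ends of the edges with many crossings. To deal with this, we treat such edges as a positive potential and remove it by the classical method of sweeping, or balayage. A corresponding reduction on manifolds is due to Grigor'yan, Nadirashvili and Sire~\cite{GNS}. We identify a function on the vertices with a diagonal matrix.

\begin{lemma}\label{lem:sweep}
Let $H$ be connected and let $w\colon V(H)\to\R$ have negative sum. Then there is a function $w'$ with the same sum and with $\min\{w,0\}\le w'\le0$, such that $L(H)+w$ has at least as many negative eigenvalues as $L(H)+w'$.
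\end{lemma}

\begin{proof}
The set $S=\{v:w(v)\ge0\}$ is a proper subset of $V(H)$. For $v\in S$ and $u\notin S$, let $\pi(v,u)$ be the probability that the random walk from $v$ first leaves $S$ at $u$. Put $w_1=0$ on $S$, and $w_1(u)=w(u)+\sum_{v\in S}w(v)\pi(v,u)$ for $u\notin S$. Then $w_1$ has the same sum as $w$, and $w_1\ge\min\{w,0\}$.

Given $f$, let $\tilde f$ agree with $f$ outside $S$, and let $\tilde f(v)=\sum_u\pi(v,u)f(u)$ for $v\in S$. This harmonic extension satisfies $\En_H(\tilde f)\le\En_H(f)$ and $\tilde f(v)^2\le\sum_u\pi(v,u)f(u)^2$. Hence
$$\tilde f^{\,T}(L(H)+w)\tilde f\le f^T(L(H)+w_1)f .$$
As $f\mapsto\tilde f$ is linear, $L(H)+w$ has at least as many negative eigenvalues as $L(H)+w_1$. If $w_1$ still takes a positive value, then $\{w_1\ge0\}$ is strictly larger than $S$, and we repeat the step. The process stops after finitely many steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak} for $g\ge1$]
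We may assume that $t$ is an integer, that $\Delta\ge1$, and that $k\le n/2$. Delete the $m_t$ edges with more than $t$ crossings, and put a new vertex at each remaining crossing. This divides the remaining edges into segments. Replace each segment by $6$ parallel paths of length two if it has an end in $V$, and by $6t$ such paths otherwise. Finally, join the components in a chain by new edges, which does not increase the genus~\cite{BHKY}. The resulting graph $H$ is simple and connected, has genus at most $g$, and has $\Delta(H)\le6\Delta+24t+2$.

Let $f$ be a function on $V(H)$. If $f$ changes by $\delta$ along a segment, the paths that replace it have energy at least $3\delta^2$ or $3t\delta^2$, respectively. By the Cauchy--Schwarz inequality, the paths coming from an edge $uv$ have total energy at least $(f(u)-f(v))^2$. Let $b(v)$ be twice the number of deleted edges at $v$. Then $\sum_vb(v)=4m_t$ and
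\begin{equation}\label{eq:compare}
\En_G(f|_V)\le\En_H(f)+\sum_{v\in V}b(v)f(v)^2 .
\end{equation}

Let $\lambda$ be any number with $n\lambda>\max\{16m_t,\,4C_0\Delta(H)(g+k)\}$. Apply Lemma~\ref{lem:sweep} to the function $w$ that equals $b-\lambda$ on $V$ and $0$ elsewhere. The function $-w'$ vanishes outside $V$, takes values in $[0,\lambda]$, and has sum at least $3\lambda n/4$. So it is at least $\lambda/2$ on a set $B$ with $|B|\ge n/2$. By Theorem~\ref{thm:KSJ}, the matrix $L(H)+w'$ has at least $k$ negative eigenvalues, and hence so does $L(H)+w$. Thus there is a $k$-dimensional space in which, for every $f\ne0$, the right side of~\eqref{eq:compare} is less than $\lambda\sum_{v\in V}f(v)^2$. Restriction to $V$ is injective on this space, and so $\lambda_k<\lambda$.
\end{proof}

\subsection{Summing over the spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a drawing with $\crn_g(G)$ crossings, and put
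$$a_k=\frac{n\lambda_k}{C_1(g+k)}-\Delta .$$
By Proposition~\ref{prop:weak}, $a_k\le t+m_t/k$ for every $t>0$. So $a_k>2t$ implies $k<m_t/t$. Using~\eqref{eq:mt},
$$\sum_{k=2}^n(a_k)_+^2=\int_0^\infty8t\,\big|\{k:a_k>2t\}\big|\,dt\le8\int_0^\infty m_t\,dt=16\crn_g(G).$$
The theorem follows with $C=4C_1$.
\end{proof}

\section{Upper bounds on $\lambda_{2\max}$}\label{sec:upper}

From now on graphs are simple. In this section drawings have the least possible number of crossings, so adjacent edges do not cross. We will use that $|E|\le3n+\crn(G)$, and Fiedler's inequality~\cite{fiedler}
\begin{equation}\label{eq:delete}
\lambda_2(G)\le2+\lambda_2(G-z-z')\qquad\text{for any two vertices $z,z'$}.
\end{equation}

\subsection{Graphs of bounded degree}

Proposition~\ref{prop:weak} with $t=\sqrt{\crn_g(G)/(g+k)}$, together with~\eqref{eq:mt}, gives
$$n\lambda_k\le C_1\Big(\Delta(g+k)+3\sqrt{(g+k)\crn_g(G)}\Big).$$
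Since also $\lambda_2\le2\Delta$, this proves the upper bound in the last row of Table~\ref{tab:results}. For $k=2$ in the plane, the argument of~\cite{ST07} can be extended to give small constants.

\begin{theorem}\label{thm:explicit}
Every graph satisfies $\lambda_2\le\big(8\Delta+16\sqrt{\crn(G)}\big)/n$.
\end{theorem}

\begin{proof}
Since $\lambda_2\le2\Delta$, we may assume that $n\ge5$. Represent the vertices and crossings by tangent caps on the unit sphere, using Koebe's theorem. It is shown in~\cite{ST07} that if no point lies in half or more of the caps of a family, then some circle-preserving map of the sphere takes them to caps whose centres add up to zero. So we may assume that the centres $p_v$, $v\in V$, add up to zero. Let $\rho_x$ be the Euclidean distance from the centre of the cap of $x$ to its boundary. This cap has area $\pi\rho_x^2$, so $\sum_x\rho_x^2\le4$.

For an edge $e=uv$, let $a$ and $b$ be the first and last points of tangency along its chain of caps. Then $\|a-b\|\le2\sum_{x\in e}\rho_x$, where $x$ runs over the crossings on $e$. There is a rotation $R$ with $Rb=a$ that moves every unit vector by at most $\|a-b\|$. Hence
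$$\|p_u-p_v\|^2=\|p_u-Rp_v\|^2+2\langle p_u,Rp_v-p_v\rangle\le(\rho_u+\rho_v)^2+4\sum_{x\in e}\rho_x .$$
Summing over the edges and applying the Cauchy--Schwarz inequality,
$$n\lambda_2\le\sum_{uv\in E}\|p_u-p_v\|^2\le2\Delta\sum_{v\in V}\rho_v^2+8\sum_{x\notin V}\rho_x\le8\Delta+16\sqrt{\crn(G)}.\qedhere$$
\end{proof}

As $\Delta<n$, this gives the upper bound in the third row of Table~\ref{tab:results}.

\subsection{Graphs with at most $n^2$ crossings}

Both remaining bounds rely on the following lemma.

\begin{lemma}\label{lem:hubs}
For every $\varepsilon\in(0,1)$ there are $h$ and $\eta>0$ such that the following holds for large $n$. If $\lambda_2\ge2$ and $\crn(G)\le\eta n^2$, then there is a set $Z$ of at most $h$ vertices such that at least $(1-\varepsilon)n$ vertices outside $Z$ have two or more neighbours in $Z$.
\end{lemma}

\begin{proof}
Counting copies of $K_{3,3}$ gives $\crn(K_{3,j})\ge j(j-1)/6$ for $j\ge3$. So any three vertices of $G$ have at most $\tau=2+\sqrt{6\eta}\,n$ common neighbours. Put $\delta=10^{-6}\varepsilon^2$ and $h=\lceil3/\delta\rceil$, and choose $\eta$ so small that, for large $n$,
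\begin{equation}\label{eq:small}
2h+h^3\tau+4\eta n/\delta\le\varepsilon n/2 .
\end{equation}
Let $Z$ be the set of vertices of degree at least $\delta n$. Every integer $d\ge0$ satisfies $d\le\min\{d,2\}+\binom d3$. Applying this to the number of neighbours that each vertex has in a given set of $h$ vertices, we see that the degrees in this set add up to at most $2n+h^3\tau<3n$. Hence $|Z|<h$. In the same way, if $a$ vertices outside $Z$ have two or more neighbours in $Z$, then at most $n+a+h^3\tau$ edges join $Z$ to $G-Z$.

Apply Lemma~\ref{lem:plane} to $G-Z$ with $t=\delta n$ and $r=\lfloor\varepsilon n/100\rfloor+1$. The map $f$ obtained has energy at most $0.027\varepsilon n+4\eta n/\delta$, and each of its coordinates is non-zero on at most $0.09\varepsilon n$ vertices. Extend $f$ by placing $Z$ at the origin. The Embedding Lemma gives
$$2(n-h-0.09\varepsilon n)\le n+a+h^3\tau+0.027\varepsilon n+4\eta n/\delta,$$
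and~\eqref{eq:small} shows that $a\ge(1-\varepsilon)n$.
\end{proof}

\begin{theorem}\label{thm:middle}
If $\crn(G)\le X\le n^2$, then $\lambda_2\le2+O\big((X+n)/n^2\big)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:explicit} gives $\lambda_2\le24$. So we may assume that $n$ is large, that $X/n^2$ is below a small constant, and that $\lambda_2\ge2$. By Lemma~\ref{lem:hubs} with $\varepsilon=\frac12$, some two vertices $z,z'$ have a set $S$ of $s=\Omega(n)$ common neighbours. We may assume that $X\le s^2/30$. For $v\in S$ let $P_v$ be the path $zvz'$, and let $b(v)$ be $\deg(v)$ plus the number of crossings on $P_v$. Then $\sum_{v\in S}b(v)\le2|E|+2X\le6n+4X$.

If $P_u$ and $P_v$ do not cross, they form a simple closed curve. Let $A_{uv}$ and $B_{uv}$ be the sets of vertices strictly on its two sides. In $G'=G-z-z'$, at most $b(u)+b(v)$ edges leave $A_{uv}$. Testing with the indicator function of this set gives
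\begin{equation}\label{eq:cut}
\lambda_2(G')\,|A_{uv}|\,|B_{uv}|\le n\big(b(u)+b(v)\big).
\end{equation}
At least $\binom s4-X\binom{s-2}2\ge s^4/60$ quadruples of these paths are pairwise non-crossing. In each such quadruple, some two of the paths separate the middle vertices of the other two. So the sum of $|A_{uv}||B_{uv}|$ over all non-crossing pairs is at least $s^4/60$. Summing~\eqref{eq:cut} over these pairs gives $\lambda_2(G')\le60n(6n+4X)/s^3$, and~\eqref{eq:delete} completes the proof.
\end{proof}

\subsection{Graphs with linearly many crossings}

Put $\alpha_p=2^p/(2^p-1)$. Then $\alpha_1=2$, and $(2-\alpha_p)\alpha_{p-1}=\alpha_p$ for $p\ge2$. For a function $\varphi$ on a circle and an arc $J$ with ends $a,b$, write $\delta_J\varphi=|\varphi(a)-\varphi(b)|$.

\begin{lemma}\label{lem:window}
Let $M$ and $p$ be positive integers, let $\mathcal J$ be a finite family of open arcs of $\R/M\Z$, repetitions allowed, and let $I$ be an open arc whose length $W$ is large in terms of $p$. Suppose that each point of $I$ lies in at most $K$ members of $\mathcal J$, and each integer point of $I$ in at most $p-1$. Then there is a function $\varphi$ that vanishes outside $I$, does not vanish at all integer points, and satisfies
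$$\sum_{J\in\mathcal J}(\delta_J\varphi)^2\le128K\,W^{-\alpha_p}\sum_{i\in\Z/M\Z}\varphi(i)^2 .$$
\end{lemma}

\begin{proof}
We use induction on $p$. Put $\ell=W^{2-\alpha_p}$.

\medskip
\noindent\textit{Case 1:} Some $J\in\mathcal J$ contains a subarc of $I$ of length greater than $\ell$.

This subarc contains an integer, so $p\ge2$. Apply the induction hypothesis to an open arc of length $\ell$ in $I\cap J$ and to the family $\mathcal J$ with $J$ removed. The function obtained vanishes at both ends of $J$, and $\ell^{-\alpha_{p-1}}=W^{-\alpha_p}$.

\medskip
\noindent\textit{Case 2:} There is no such $J$.

Each $J\cap I$ consists of at most two arcs, so its total length $|J\cap I|$ is at most $2\ell$. Let $\varphi$ be the distance to the complement of $I$. Then $\delta_J\varphi\le|J\cap I|$, and so $\sum_J(\delta_J\varphi)^2\le2\ell KW$. At least $W/4$ integers satisfy $\varphi(i)\ge W/4$, so $\sum_i\varphi(i)^2\ge W^3/64$. The ratio is at most $128K\ell/W^2=128KW^{-\alpha_p}$.
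\end{proof}

\begin{theorem}\label{thm:linear}
Fix an integer $p\ge1$ and a number $0\le y<p$. If $\crn(G)\le yn$, then $\lambda_2\le2+O(n^{-\alpha_p})$.
\end{theorem}

\begin{proof}
Assume that $n$ is large and $\lambda_2\ge2$, and regard the drawing as lying on the sphere. Put $\varepsilon=\frac14(1-y/p)$, and take $Z$ and $h$ from Lemma~\ref{lem:hubs}. For at least $(1-\varepsilon)n$ vertices $v\notin Z$ we can choose a path $P_v$ of length two with middle vertex $v$ and ends in $Z$. These paths are edge-disjoint. Call an edge a \emph{spoke} if it has an end in $Z$ and carries at most $\sqrt n$ crossings. We discard, in this order:
\begin{itemize}
\item[(i)] The paths containing an edge that is not a spoke. By~\eqref{eq:mt} there are at most $2y\sqrt n\le\varepsilon n$ of them.
\item[(ii)] The paths $P_v$ with $\deg(v)>D:=2(3+p)/\varepsilon$. There are at most $\varepsilon n$ of them.
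\item[(iii)] The remaining paths that have $p$ or more crossings with edges that are not spokes. Each such crossing lies on only one remaining path, so there are at most $yn/p=(1-4\varepsilon)n$ of them.
\end{itemize}
At least $\varepsilon n$ paths are left, and $\varepsilon n/h^2$ of them have the same ends $z,z'$. At most $yn$ pairs of these cross. By Tur\'an's theorem, we can choose $M=\Omega(n)$ of them that are pairwise non-crossing. Name them $Q_i$, $i\in\Z/M\Z$, in cyclic order around $z$. They divide the sphere into $M$ regions.

To each vertex $v$ of $G'=G-z-z'$ we give a position in $\R/M\Z$. We put $\pos(v)=i$ if $v$ is the middle vertex of $Q_i$, and $\pos(v)=i+\frac12$ if $v$ lies in the region between $Q_i$ and $Q_{i+1}$. Some open arc of length $M/h$ contains no position of a vertex of $Z\setminus\{z,z'\}$. Divide it into four equal parts, and let $I_1,I_2$ be the interiors of the two middle ones. Their length is $W=M/(4h)=\Omega(n)$.

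Let $e$ be an edge of $G'$ whose ends have different positions, at least one of them in $I_1\cup I_2$. These positions bound two open arcs. One of the two, which we call $J_e$, has the property that $e$ crosses $Q_i$ for every integer $i\in J_e$. Indeed, otherwise two paths not crossed by $e$ would form a closed curve separating its ends. If $e$ has an end in $Z$, then $J_e$ has length at least $W$, and $e$ has more than $\sqrt n$ crossings. So in no case is $e$ a spoke. By~(iii), each integer lies in at most $p-1$ of the arcs $J_e$. An arc $J_e$ that meets $[i,i+1]$ has $i$ or $i+1$ in its closure. So, by~(ii), each point lies in at most $K=2(p-1+D)$ of the arcs.

Lemma~\ref{lem:window} now gives functions $\varphi_1,\varphi_2$ for the arcs $I_1,I_2$. The functions $f_j=\varphi_j\circ\pos$ are non-zero, have disjoint supports, and satisfy $\En_{G'}(f_j)\le128KW^{-\alpha_p}\|f_j\|^2$. On their span the Rayleigh quotient is at most $256KW^{-\alpha_p}$. Hence $\lambda_2(G')=O(n^{-\alpha_p})$, and~\eqref{eq:delete} gives the result.
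\end{proof}

\section{Lower bounds}\label{sec:lower}

There is a constant $c_0>0$ such that, for every $j\ge2$, some graph with $j$ vertices and maximum degree at most $4$ has Fiedler value at least $c_0$; see for example~\cite{HLW}. We fix one such graph for each $j$ and call it the \emph{expander} on $j$ vertices. For $j=1$ the expander is a single vertex.

\subsection{Graphs with prescribed eigenvalues}

Let $T$ be the binary tree on $\{1,\dots,n\}$ in which the parent of $v>1$ is $\lfloor v/2\rfloor$, and let $d=\lfloor\log n\rfloor$. Its \emph{level} $i$, denoted by $V_i$, is the set of vertices at depth $i$. For $i<d$ it has $2^i$ vertices. We write $\|f\|_S$ for the Euclidean norm of $f$ on a set $S$.

\begin{lemma}\label{lem:tree}
Let $G$ contain $T$ as a spanning tree, and let $0\le i<d$. Suppose that $V_i$ is divided into $q$ classes, each of which is a single vertex or induces a graph with Fiedler value at least $c_0$. Then $\lambda_{q+1}(G)=\Omega(2^i/n)$.
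\end{lemma}

\begin{proof}
Let $f$ have sum zero on each class, and write $\En=\En_G(f)$. Then $\|f\|_{V_i}^2\le\En/c_0$. It is enough to show that $\|f\|^2=O(n\En/2^i)$.

Let $U$ be the set of vertices at depth less than $i$. Each has two children, which lie in $U\cup V_i$. Comparing each child with its parent gives $\sqrt2\,\|f\|_U\le\|f\|_U+\|f\|_{V_i}+\sqrt\En$, so $\|f\|_U^2=O(\En)$.

For $v\notin U$, write $f(v)$ as the value at its ancestor in $V_i$ plus the increments along the tree path from there. A subtree rooted at depth $l$ has fewer than $2n/2^l$ vertices. So, if $\En_l$ is the energy of the tree edges between levels $l-1$ and $l$, then
$$\|f\|_{V\setminus U}\le\sqrt{2n/2^i}\,\|f\|_{V_i}+\sum_{l>i}\sqrt{2n\En_l/2^l}\le\sqrt{2n/2^i}\,\big(\|f\|_{V_i}+\sqrt\En\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
\textit{The graph.} Start with $T$. If $g\ge4$, add the expander on the deepest level $i_0<d$ with $2^{i_0}\le g/4$. Apply Lemma~\ref{lem:tree} with classes of one vertex and, if $g\ge4$, to level $i_0$ with a single class. It shows that this graph already has
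\begin{equation}\label{eq:base}
\lambda_k=\Omega\big(\min\{1,(g+k)/n\}\big)\qquad(2\le k\le n).
\end{equation}
For $0\le i<d$, let $k_i$ be the least $k\ge2$ with $n\mu_k\ge2^{i+1}$, if there is one. Call level $i$ \emph{active} if $k_i$ exists and $2^i\ge2(g+k_i)$. Level $i_0$ is not active. For an active level, let $q_i$ be the largest power of two that does not exceed $\max\{k_i-1,g/4\}$. Then $(g+k_i)/12\le q_i\le2^{i-1}$. Divide $V_i$ into $q_i$ equal \emph{groups}, according to the ancestor at depth $\log q_i$, and add the expander on each group.

Some active levels may have $q_i\ge k_i$, which forces $q_i\le g/4$. If so, let $i^*$ be the deepest of them. Take the expander whose vertices are the groups of level $i^*$. For each of its edges, join corresponding vertices of the two groups by a perfect matching. Level $i^*$ then induces a Cartesian product of two expanders, whose Fiedler value is at least $c_0$~\cite{fiedler}. The resulting graph $G$ is simple and has maximum degree at most $3+4+4=11$.

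\medskip
\noindent\textit{The eigenvalues.} If $n\mu_k<8(g+k)$, then $\lambda_k=\Omega(\mu_k)$ by~\eqref{eq:base}. Otherwise choose $i$ with $2^{i+1}\le n\mu_k<2^{i+2}$. Then $i<d$, $k_i\le k$, and level $i$ is active. Apply Lemma~\ref{lem:tree} to the groups of level $i$ if $q_i<k_i$, and to level $i^*\ge i$ with a single class if $q_i\ge k_i$. In both cases $\lambda_k=\Omega(2^i/n)=\Omega(\mu_k)$.

\medskip
\noindent\textit{The drawing.} Place the vertices on a line in depth-first order, so that each subtree occupies an interval. Draw $T$ above the line without crossings. To each group we assign the interval of the subtree that defines it, and we draw the edges inside the group as semicircles below the line.

For each matching at a group of level $i^*$, insert a block of new points at the right end of the interval of this group, extending the interval. Join the vertices of the group to these points by semicircles below the line. A handle attached just above the two blocks of a matching carries its edges in parallel, and we assign the points to the vertices so that corresponding vertices are joined. Finally, give each edge of the expander on level $i_0$ a handle of its own. We have used at most $g/2+g/2$ handles.

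Only semicircles below the line cross, each pair at most once. At an active level $i$ the intervals of the groups are disjoint, and each of them spans $O(2^i/q_i)$ semicircles of that level. A semicircle that crosses one of these has an end in the interval. So any semicircle crosses $O(2^i/q_i)$ semicircles of level $i$. The levels up to $i$ have $O(2^i)$ semicircles in total. Therefore
$$\crn_g(G)=O\Big(\sum_{i\text{ active}}\frac{4^i}{g+k_i}\Big)=O\Big(\sum_{i\text{ active}}\ \sum_{k_i\le k<2k_i+g}\frac{4^i}{(g+k)^2}\Big).$$
For each pair $(i,k)$ in the last sum we have $g+k\le2^i\le n$ and $2^{i+1}\le n\mu_k$. So $x_k:=n\mu_k/(g+k)$ is at least $2$. For a fixed $k$, the terms add up to at most $x_k^2\le4(x_k-1)^2$. This is the required bound.
\end{proof}

For the last row of Table~\ref{tab:results}, take all the $\mu_k$ equal to
$$\min\Big\{1,\big(g+1+\sqrt{(g+1)X/C'}\big)/n\Big\}.$$
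Since $\sum_{k\ge2}(g+k)^{-2}\le1/(g+1)$, the graph obtained has $\crn_g(G)\le X$.

\subsection{Graphs with linearly many crossings}

For the first two rows we use the join $H\ast2K_1$ of a graph $H$ on $N=n-2$ vertices with two isolated vertices. Its Fiedler value is $\min\{2+\lambda_2(H),N\}$, see~\cite{mohar}. The planar example of~\cite{BHMO} is the case in which $H$ is a cycle.

\begin{lemma}\label{lem:line}
Let $p\ge1$ and let $1=\ell_0<\ell_1<\dots<\ell_p$ be powers of two. Let $H$ be the graph on $\{0,\dots,N-1\}$ in which, for each $j<p$, consecutive multiples of $\ell_j$ are adjacent. Let $\pi_j(v)$ be the largest multiple of $\ell_j$ not exceeding $v$. Then $\crn(H\ast2K_1)\le(p-1)N$, and every real function $f$ satisfies
$$\sum_v\big(f(v)-f(\pi_p(v))\big)^2\le\En_H(f)\sum_{j<p}\frac{\ell_{j+1}^2}{\ell_j}.$$
\end{lemma}

\begin{proof}
Place the vertices in order on a horizontal line, and draw the edges of $H$ as semicircles above it. No two of them cross. Join each vertex to one new vertex by an edge that starts vertically upwards, and to the other by an edge that starts vertically downwards. For each $j$ with $1\le j<p$, an upward edge crosses at most one edge of length $\ell_j$. There are no other crossings.

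Let $\En_j$ be the energy of the edges of length $\ell_j$. The vertices $\pi_j(v)$ and $\pi_{j+1}(v)$ are joined by a path of fewer than $\ell_{j+1}/\ell_j$ such edges, and each edge is used for at most $\ell_{j+1}$ vertices $v$. So $\|f\circ\pi_j-f\circ\pi_{j+1}\|^2\le\En_j\ell_{j+1}^2/\ell_j$. The triangle inequality and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

Let $p=\lfloor y\rfloor+1$ and $R=N^{\alpha_p}$. For $0\le j\le p$, let $\ell_j$ be the least power of two that is at least $R^{1-2^{-j}}$. For large $n$ these numbers increase strictly, and they satisfy $\ell_p\ge N$ and $\ell_{j+1}^2/\ell_j\le4R$. Then $\pi_p$ is identically zero, so Lemma~\ref{lem:line} gives $\lambda_2(H)\ge1/(4pR)$. The join has at most $(p-1)N\le yn$ crossings and Fiedler value $2+\Omega(n^{-\alpha_p})$. This matches Theorem~\ref{thm:linear}.

\subsection{Graphs with more crossings}

Let $3n\log\log n\le X\le n^2$, and let $B$ be the least power of two that is at least $12n^2/X$. For large $n$ we have $B\le N/2$. In Lemma~\ref{lem:line}, take as lengths the number $1$ and those of the numbers
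$$b_i=B\cdot2^{1-i-2^i},\qquad i=0,1,2,\dots,$$
that exceed $1$. Then $\ell_p=b_0=B$ and $p-1\le\log\log n$. Since $b_i^2/b_{i+1}=2^{2-i}B$, we have $\sum_j\ell_{j+1}^2/\ell_j\le8B$.

Let $H'$ be obtained from $H$ by adding the expander on the $s=\lceil N/B\rceil\le X/(6n)$ multiples of $B$. Drawn below the line, it adds at most $2sN+2s^2\le2X/3$ crossings. So $\crn(H'\ast2K_1)\le X$. If $a$ is the mean of a function $f$ over the multiples of $B$, then
$$\|f-a\|\le\|f-f\circ\pi_p\|+\|f\circ\pi_p-a\|\le\big(\sqrt{8B}+\sqrt{B/c_0}\big)\sqrt{\En_{H'}(f)} .$$
Hence $\lambda_2(H')=\Omega(1/B)=\Omega(X/n^2)$, which matches Theorem~\ref{thm:middle}.

Finally, let $n^2\le X\le n^4$ and $j=\lfloor\min\{\sqrt X/n,\,n/2\}\rfloor$. The graph $K_{j,n-j}$ has at most $(jn)^2\le X$ crossings and Fiedler value $j=\Omega(\sqrt X/n)$. This completes the proof of Theorem~\ref{thm:table}.

\section{Concluding remarks}

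Theorems~\ref{thm:main} and~\ref{thm:converse} describe the largest spectra compatible with a given crossing number, but only up to constant factors. We have not found the best constant even for the Fiedler value. The complete graph has $\lambda_2=n$ and can be drawn with at most $n^4/64$ crossings, so the number $16$ in Theorem~\ref{thm:explicit} cannot be replaced by anything below $8$. We ask whether $n\lambda_2\le(8+o(1))\sqrt{\crn(G)}$ whenever $\Delta=o(\sqrt{\crn(G)})$. For complete graphs this is the asymptotic form of the Harary--Hill conjecture, recently proved by OpenAI; see~\cite{balko}.

Table~\ref{tab:results} leaves out the range in which $X/n$ tends to infinity but stays below $3\log\log n$. There, monotonicity in $X$ gives only $\lambda_{2\max}=2+n^{-1+o(1)}$. It would also be interesting to know the width of the windows around $X=n,2n,3n,\dots$ in which the exponent jumps.

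\end{document}
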